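\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\vV}{\mathbf{v}}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\oO}{\mathbf{0}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\grad}{grad}

\title{Asymptotic Structure of Self-shrinkers under Genus Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
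We prove that a properly embedded self-shrinker in $\mathbb{R}^3$ whose genus in the ball of radius $R$ is $O(R^2)$, or only $O(R^\alpha)$ with $\alpha<7/3$, has finite topology, and that its ends are smoothly conical or cylindrical. The same is true if its curvature is $O(|\mathbf{x}|^\alpha)$ with $\alpha<5/3$.
\end{abstract}
\maketitle

\section{Introduction}
A smooth surface $\Sigma\subset\Real^3$ with mean curvature vector $\HH$ is a \emph{self-shrinker} if
\begin{equation}\label{Shrinker}
\HH+\tfrac12\xX^\perp=\oO,
\end{equation}
that is, if $\sqrt{-t}\,\Sigma$, $t<0$, is a mean curvature flow. These surfaces model the singularities of the flow \cite{H}. Here $\Sigma$ is always properly embedded and has no boundary, and $A$ denotes its second fundamental form. A \emph{regular cone} is the cone over a smooth embedded closed curve of the unit sphere. For a unit vector $\yY$, let $\mathcal Z_\yY$ be the cylinder of radius $\sqrt2$ about $\Real\yY$, with angular coordinate $\vartheta$ and height $z=\xX\cdot\yY$.

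Ilmanen \cite{IlmanenLec} conjectured that outside a large ball $\Sigma$ consists of finitely many ends, each asymptotic to a regular cone or to a cylinder. Wang \cite{Wa} proved this for self-shrinkers of finite topology. We replace that hypothesis by growth conditions which a priori allow infinite genus, and obtain finite topology as a conclusion. Throughout, $M$ is a union of components of $\Sigma\setminus\bar B_{R_0}$ for some $R_0>0$.

\begin{thm}\label{MainThm}
Suppose that $M$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\genus(M\cap B_R)=O(R^\alpha)$ for some $\alpha<7/3$;
\item[(b)] $\genus(M\cap B_1(\xX))=O(|\xX|^\alpha)$ for some $\alpha<4/3$;
\item[(c)] $|A(\xX)|=O(|\xX|^\alpha)$ on $M$ for some $\alpha<5/3$.
\end{enumerate}
Then, for $R$ large, $M\setminus\bar B_R$ has finitely many components. Each component $E$ is an annulus, and one of the following holds:
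\begin{enumerate}
\item $\tau^{-1}E$ converges in $C^\infty_{loc}(\Real^3\setminus\{\oO\})$ to a regular cone as $\tau\to\infty$.
\item $E-\tau\yY$ converges in $C^\infty_{loc}(\Real^3)$ to $\mathcal Z_\yY$ for some unit vector $\yY$, and $E$ is the normal graph over $\mathcal Z_\yY$ of a function of the form
\begin{equation}\label{Expansion}
z^{-2}(c_1\cos2\vartheta+c_2\sin2\vartheta)+O(z^{-3}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The conclusion implies each of (a), (b) and (c), so all three are equivalent to finite topology. In particular, a self-shrinker of infinite genus cannot have genus bounded by a multiple of its area, nor uniformly bounded genus in unit balls. We do not prove Ilmanen's conjecture with no hypothesis at all, and we do not claim that the exponents are sharp.
\end{rem}

Two extensions of Wang's theorem are known to us. Sun and Wang \cite[Appendix A]{SW} weakened finite topology to finite genus. Bamler and Kleiner \cite{BK}, in their solution of the multiplicity one conjecture, obtained the same description for tangent flows of bounded almost regular flows, and for shrinkers that are limits of such flows with uniformly bounded genus. Both results rest on a genus bound. Song \cite[Theorem 19]{Song} showed that finite topology forces $|A|=O(|\xX|)$, and case (c) contains the converse. The expansion \eqref{Expansion} may be compared with the rigidity theorem of \cite{WaCyl}, which assumes decay of infinite order.

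The theorem is local in the direction along which one goes to infinity. Set
$$
T_K(\yY,R)=\{\xX\colon 0<\xX\cdot\yY<R,\ \dist(\xX,\Real\yY)<K\}.
$$
We call a unit vector $\yY$ \emph{tame} if there is an $a\in(1,7/3)$ such that
\begin{equation}\label{Tame}
\int_{M\cap T_K(\yY,R)}|A|^2=O(R^a)\quad\text{for every $K$}.
\end{equation}

\begin{thm}\label{LocalThm}
Every tame $\yY$ lies in an open cone $U$ for which one of the following holds:
\begin{enumerate}
\item $M\cap U$ is bounded.
\item In $U$, the surfaces $\tau^{-1}M$ converge smoothly, with multiplicity one, to a smooth cone.
\item Outside a ball, $M\cap U$ is the normal graph over $\mathcal Z_\yY$ of a function of the form \eqref{Expansion}, all of whose derivatives tend to zero.
\end{enumerate}
\end{thm}

This also gives information when the genus grows faster.

\begin{cor}\label{DimCor}
If $\genus(M\cap B_R)=O(R^\alpha)$ with $\alpha\ge7/3$, then the conclusion of Theorem \ref{LocalThm} holds for all $\yY$ outside a closed set of Hausdorff dimension at most $\alpha-7/3$.
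\end{cor}

We now describe the proof. As in \cite{Wa}, we study the tangent flows of $\sqrt{-t}\,M$ at $(\yY,0)$, and we aim to contradict higher multiplicity by means of a positive Jacobi field. The latter idea is credited there to White; see also \cite{CM}. Without a genus bound there are two new difficulties. The tangent flow need not be smooth, since a row of small handles can converge to two crossing planes, as in Scherk's surface. Moreover, its sheets may be joined by more and more necks, so that their separation need not satisfy any equation in the limit.

What compensates is that at distance $R$ the equation makes $\nN\cdot\yY$ of order $R^{-1}$ in $L^2$, where $\nN$ is the unit normal. In Section \ref{TangentSec} we prove a variant of Hutchinson's monotonicity formula \cite{Hu} in which the error $|A|$ is replaced by $|\HH|+|\nN\cdot\yY||A|$. It implies that the tangent flows are planes or cylinders with multiplicity. In Section \ref{LinearSec} we linearize about a nearby smooth flow, using energy estimates modeled on those of Brakke \cite{B} and Kasai--Tonegawa \cite{KT}. We show that each ordered sheet converges to a Jacobi field, although the number of necks may tend to infinity.

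It remains to find a place where the limiting sheets are distinct. In Section \ref{ThickSec} we define the thickness of $M$ and show that it cannot stay below $\exp(-R^{2/3})$. This step integrates the logarithm of the separation of the sheets, an idea taken from \cite{BK}. In Section \ref{ProofSec} a point selection gives a scale, possibly as small as $R^{-2/3}$, at which the linearization leads to a contradiction. The need to work at such small scales is the source of the exponent $7/3$.

\section{Tangent flows at infinity}\label{TangentSec}
We rotate so that $\yY=\eE_3$, and write $\xX=(x',z)\in\Real^2\times\Real$ and $n_3=\nN\cdot\eE_3$. ``Vertical'' means parallel to $\eE_3$. Integrals over surfaces are taken with respect to area. The symbols $D$ and $\Div$ are Euclidean, while $\nabla$, $\Delta$ and $\Div_N$ are intrinsic.

\subsection{Rescaled flows}
By \cite{CZ,DX} and Huisken's monotonicity formula, the area of $\Sigma\cap B_r(\xX)$ is at most $\Lambda r^2$ for some $\Lambda$ and all balls. Hence $\iint|\HH|^2$ is bounded on compact sets of space-time, uniformly over all translates and parabolic dilates of the flow $\sqrt{-t}\,\Sigma$. Convergence of flows means convergence of the area measures at each time. It implies local Hausdorff convergence of the space-time tracks, and it is locally uniform in time when the limit is a multiple of a smooth flow. We also recall Ilmanen's estimate \cite[Theorem 3]{IlmanenSing}:
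\begin{equation}\label{GB}
\int_{\Sigma\cap B_{r/2}(\xX)}|A|^2\le C\Big(\Lambda+\genus(\Sigma\cap B_r(\xX))+\int_{\Sigma\cap B_r(\xX)}|\HH|^2\Big).
\end{equation}

Let $\xX_0=(x_0',R)$ with $|x_0'|$ bounded and $R$ large, and let $R^{-1}\le r\le1$. The flow with \emph{center} $\xX_0$, \emph{scale} $r$ and \emph{speed} $V=rR$ is
\begin{equation}\label{Window}
N_t=r^{-1}\big(\sqrt{1-r^2t}\,M-\xX_0\big).
\end{equation}
It is the parabolic dilate of $\sqrt{-t}\,M$ about $(\xX_0,-1)$. We use it only on sets where $|\xX|$, $|t|$ and $(1-r^2t)^{-1}$ are bounded, and constants may depend on these bounds. Up to a shift of time, the flows
$$
M^\tau_t=\sqrt{-t}\,M-\tau\eE_3
$$
are of this form with $r=1$ and $V=\tau$. Their subsequential limits as $\tau\to\infty$ are the tangent flows at $(\eE_3,0)$.

Under \eqref{Window} each point of $M$ traces a curve, which we call an \emph{orbit}, with velocity $-\ZZ$, where
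$$
\ZZ=\frac{r(\xX_0+r\xX)}{2(1-r^2t)}.
$$
The vertical part of $\ZZ$ is comparable to $V$ and its horizontal part is bounded. Since $\HH=-\ZZ^\perp$,
\begin{equation}\label{Vertical}
|n_3|\le CV^{-1}(1+|\HH|).
\end{equation}
An orbit stays in a bounded set for time at most $C/V$. So for a bounded set $P$ of space-time,
\begin{equation}\label{TimeAverage}
\iint_P|A|^2\le CV^{-1}\int_{M_P}|A|^2,
\end{equation}
where $M_P$ is the set of points of $M$ whose orbits meet $P$. Finally, $N_t$ is minimal for a conformal metric that is nearly Euclidean at scales much smaller than $V^{-1}$. By Choi--Schoen \cite{CS} there is an $\epsilon_0>0$ such that, for $\rho V\le\epsilon_0$,
\begin{equation}\label{EpsReg}
\int_{N_t\cap B_\rho(\xX)}|A|^2\le\epsilon_0\quad\Longrightarrow\quad|\nabla^kA|\le C_k\rho^{-k-1}\ \text{ on }N_t\cap B_{\rho/2}(\xX).
\end{equation}

\begin{lem}\label{TameLem}
Under any of the conditions of Theorem \ref{MainThm}, every direction is tame.
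\end{lem}
\begin{proof}
Let $T=M\cap\{|x'|\le K,\ R\le z\le2R\}$. In the flow $M^R$, the orbit of a point of $T$ spends time at least $c/R$ in $B_{K+2}\times[-2,-1/8]$. Hence
\begin{equation}\label{TubeH}
\int_T(1+|\HH|^2)\le CR.
\end{equation}
Cover $T$ by $CR$ balls of radius $1/2$ whose doubles fall into boundedly many disjoint families. Genus is superadditive on disjoint subsurfaces. So \eqref{GB} gives $\int_T|A|^2\le C(R+R^\alpha)$ in case (a), and $\int_T|A|^2\le C(R+R^{1+\alpha})$ in case (b).

In case (c), choose a $1$-form on the unit sphere whose differential is the area form on $\{|n_3|\le1/2\}$, and pull it back by the Gauss map. Since $|A|^2=|\HH|^2-2\det A$, Stokes' theorem gives, for any cutoff function $\phi$,
$$
\int\phi^2|A|^2\le C\int\big(\phi^2|\HH|^2+|\nabla\phi|^2\big)+C\int_{\{|n_3|>1/2\}}\phi^2|A|^2.
$$
By \eqref{Shrinker} and \eqref{TubeH}, the area of $T\cap\{|n_3|>1/2\}$ is at most $C/R$. Thus $\int_T|A|^2\le C(R+R^{2\alpha-1})$. In each case we conclude by summing over dyadic $R$.
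\end{proof}

\subsection{A mean value inequality for the Gauss map}
\begin{lem}\label{CoverLem}
Let $N$ be a surface properly embedded in $B_3$, with area ratios at most $\Lambda$ and with $|n_3|\le V^{-1}(1+|\HH|)$. Let $F$ be a smooth function from the unit sphere to $[0,1]$ that is even in $n_3$, and put $E=\{\xX\in N\colon\nN(\xX)\in\spt F\}$. Suppose that
$$
\int_E(1+|\HH|^2)\le e,\qquad\int_N|A|^2\le\kappa,
$$
where $e>0$ and $\kappa\ge3$. Then $\{F(\nN)=1\}\cap B_2$ is covered by open balls whose radii add up to at most
$$
C(F,\Lambda)\big(e+V^{-1}\sqrt{e\kappa}\,\log\kappa\big).
$$
\end{lem}
\begin{proof}
Let $G=n_3\,\partial_\vartheta F$, where $\partial_\vartheta$ generates the rotations about $\eE_3$. On the equator $\grad F=-\nN\times\grad G$, so this identity holds on the whole sphere up to $O(|n_3|)$. Any symmetric endomorphism $A$ of the tangent plane satisfies $A(\nN\times\vV)+\nN\times A\vV=(\operatorname{tr}A)\,\nN\times\vV$. Composing $F$ and $G$ with the Gauss map, we therefore have
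$$
\nabla F=\nN\times\nabla G+O\big(|\HH|+|n_3||A|\big)\mathbf 1_E.
$$
Fix $\xX_1\in N\cap B_2$ with $F=1$ at $\xX_1$, and write $B_r=B_r(\xX_1)$. The monotonicity formula \cite[\S18]{Si} gives
$$
\frac{d}{dr}\Big(r^{-2}\int_{N\cap B_r}F\Big)\ge r^{-3}\int_{N\cap B_r}(\xX-\xX_1)\cdot(\nabla F+F\HH).
$$
The field $\nN\times\nabla G$ is tangent and divergence free, and here it is paired with the gradient of $\frac12\min\{|\xX-\xX_1|^2-r^2,0\}$. It therefore contributes nothing, and
\begin{equation}\label{MeanValue}
\pi\le\int_{N\cap B_1}F+C\int_0^1r^{-2}\int_{E\cap B_r}\big(|\HH|+|n_3||A|\big)\,dr.
\end{equation}

For a small $c>0$, set $r_1=c^{-1}V^{-1}\sqrt{e\kappa}$ and $r_0=r_1/\kappa$. Then $\int_E|n_3||A|\le2cr_1$. Let $\lambda$ be the measure on $N$ with density
$$
r_0|A|^2+\big(1+|\HH|^2+|n_3||A|\log\kappa\big)\mathbf 1_E.
$$
Its mass is at most $e+Cr_1\log\kappa$. Suppose that $\lambda(B_r)\le cr$ for all $r\le1$. Then $\int_{B_1}F\le c$, $\int_{E\cap B_r}|\HH|\le C\sqrt c\,r^{3/2}$, and
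$$
\int_{E\cap B_r}|n_3||A|\le\min\Big\{Cr\sqrt{cr/r_0},\ \frac{cr}{\log\kappa},\ 2cr_1\Big\}.
$$
Use these three bounds for $r<r_0$, $r_0\le r\le r_1$ and $r>r_1$, respectively. The right side of \eqref{MeanValue} is then at most $C\sqrt c$, which is impossible for $c$ small. So each such $\xX_1$ is the center of a ball with $\lambda(B_r)>cr$, and the Vitali covering lemma finishes the proof.
\end{proof}

\subsection{Smoothness of the tangent flows}
\begin{prop}\label{SmoothProp}
If $\eE_3$ is tame, there is an integer $m\ge0$ such that either every tangent flow at $(\eE_3,0)$ is, for $t<0$, a static vertical plane through $\oO$ with multiplicity $m$, or every one is $\sqrt{-t}\,\mathcal Z_{\eE_3}$ with multiplicity $m$.
\end{prop}
\begin{proof}
Let $M^{\tau_j}$ converge to a tangent flow. By \cite{WhStrata} and the first part of \cite[Proposition 2.3]{Wa}, which assumes nothing about topology, the limit is $\sqrt{-t}\,\Gamma\times\Real$. Here $\Gamma$ is an integral $1$-varifold in $\Real^2$ that is stationary for the length weighted by $e^{-|x'|^2/4}$. By Allard--Almgren \cite{AA}, $\Gamma$ is locally a finite union of weighted geodesic arcs. Its tangent cone $\mathcal C$ at a point $q$ is thus a finite union of rays. We claim that $\mathcal C$ lies in a line.

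By \eqref{Tame}, \eqref{TimeAverage} and Fatou's lemma, there are a $t\in(-2,-1)$ and a subsequence for which $\int|\HH|^2\le C$ and $\int|A|^2\le\tau_j^{4/3}$ on the part of $M^{\tau_j}_t$ in a large ball. By Allard's compactness theorem \cite[\S42]{Si}, these surfaces converge as varifolds. For each small $r$, some ball of radius $3r$ centered on $\{\sqrt{-t}\,q\}\times[0,1]$ carries $\int|\HH|^2\le Cr$. Rescale this ball to $B_3$ and let $r\to0$ slowly. We get surfaces $N_j$ that converge to $\mathcal C\times\Real$ as varifolds and as sets, with
$$
\int_{N_j}|\HH|^2\to0,\qquad\int_{N_j}|A|^2\le\tau_j^{4/3},\qquad|n_3|\le\tau_j^{-9/10}(1+|\HH|).
$$
Let $\mathcal V$ be the finite set of unit normals to $\mathcal C\times\Real$, and let $\epsilon$ be small. Take $F=0$ near $\mathcal V$ and $F=1$ outside the $\epsilon$-neighborhood of $\mathcal V$. The bound in Lemma \ref{CoverLem} tends to zero. So for large $j$ there is a $c_j\in(-1,1)$ such that $\dist(\nN,\mathcal V)\le\epsilon$ on the slice $N_j\cap\{|x'|\le1,\ z=c_j\}$. Each component of this slice crosses the unit disk, and its tangent stays within $C\epsilon$ of a fixed direction.

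The slice passes near each point of $\mathcal C$ in the open unit disk. Indeed, let $\phi(x')\ge0$ be a bump function at that point, and let $\Phi_j(c)=\int_{N_j\cap\{z=c\}}\phi|\nabla z|$. By the divergence theorem, the oscillation of $\Phi_j$ over regular values in $(-1,1)$ is at most $C\int(|n_3|+|\HH|)\to0$. By the coarea formula, its mean has a positive limit. Thus $\Phi_j(c_j)>0$.

If $\mathcal C$ had two rays not on a common line, the slice would have components passing near interior points of each. These components stay close to $\mathcal C$ and are nearly straight, so they follow the two full lines across the disk. They must then intersect, contrary to embeddedness. This proves the claim.

By stationarity, $\Gamma$ is therefore a disjoint union of smooth properly embedded shrinking curves with constant multiplicities. By \cite{AL}, each is a line through the origin or the circle of radius $\sqrt2$. Any two such curves meet, so there is at most one. Finally, the set of limits of $M-\tau\eE_3$ as $\tau\to\infty$ is connected, so neither the type nor the multiplicity depends on the sequence.
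\end{proof}

\section{Linearization at higher multiplicity}\label{LinearSec}
Let $N^j$ be flows of the form \eqref{Window} with speeds $V_j\to\infty$. We make the following assumptions near some point of a flow $S$, which is either a static vertical plane or a shrinking vertical cylinder:
\begin{itemize}
\item $N^j$ converges to $S$ with multiplicity $m\ge1$;
\item $S^j$ are smooth mean curvature flows converging smoothly to $S$;
\item the signed distance $d$ to $S^j_t$ satisfies $|d|\le\delta_j$ on $N^j_t$, where $0<\delta_j\to0$;
\item $\iint_{N^j}|A|^2\le\kappa_j$, where $\kappa_j\ge3$.
\end{itemize}
Let $\eE$ be the unit normal of $S$ at the point. Let $p=(p^1,p^2)$ be the projection to $\eE^\perp$ of the nearest point of $S^j_t$, with $p^2$ vertical. Then $(p,d)$ are coordinates near $S^j_t$. We work where $p$ lies in a square $Q$, $t$ lies in an interval $I$, and $|Dd-\eE|\le1/5$. We shall shrink $Q\times I$ about the point finitely many times without comment. A \emph{Jacobi field} on $S$ is a solution of
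$$
\partial_tu=\Delta_Su+|A_S|^2u,
$$
with the time derivative taken along the normal motion.

\begin{thm}\label{LinearThm}
Suppose that one of the following holds:
\begin{enumerate}
\item[(I)] $\kappa_j\log^2\kappa_j=o(V_j^2)$;
\item[(II)] $S$ is a plane, $\kappa_j=o(V_j^2|\log\delta_j|)$, and $\log(\kappa_jV_j)=o(|\log\delta_j|)$.
\end{enumerate}
Then, after passing to a subsequence, there are Jacobi fields $u_1\le\dots\le u_m$ near the point such that:
\begin{enumerate}
\item For $(p,t)$ outside a set of measure $o(1)$, exactly $m$ points of $N^j_t$ lie over $p$, and $d/\delta_j=u_i(p,t)+o(1)$ at the $i$-th of them.
\item $u_1-o(1)\le d/\delta_j\le u_m+o(1)$ uniformly on $N^j$.
\end{enumerate}
\end{thm}

We drop the index $j$ where possible. Put
$$
\xi=Dd,\qquad\eta=\Div\xi,\qquad v=\partial_td,\qquad\WW=\HH+v\xi,\qquad\nN'=\nN-(\nN\cdot\xi)\xi.
$$
Thus $\WW$ is the velocity of $N$ relative to $S^j$, and $|\nN'|=|\nabla d|$. We have $D_\xi\xi=\oO$ and $\xi\cdot Dv=0$. Since $S^j$ is a mean curvature flow, $v-\eta=|A_{S^j}|^2d+O(d^2)$. Hence, along the normal motion of $N$,
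\begin{equation}\label{Height}
\begin{gathered}
\Delta d=\xi\cdot\HH+\eta+O(|\nabla d|^2),\\
\tfrac{d}{dt}d=\WW\cdot\xi=\Delta d+|A_{S^j}|^2d+O(\delta^2+|\nabla d|^2).
\end{gathered}
\end{equation}
Let $J$ be the Jacobian of $\xX\mapsto(p,d)$, and let $\theta(p)$ be the number of points of $N_t$ over $p$. Then $\Div(\phi(p)J\xi)=0$, and $\int_{N_t}\phi(p)J|\nN\cdot\xi|=\int\phi\,\theta\,dp$. The next lemma uses neither (I) nor (II).

\begin{lem}\label{EnergyLem}
Let $\mathcal E(t)=\delta^2+\int_{N_t}(|\nabla d|^2+|\WW|^2)$. For large $j$ we have $\int_I\mathcal E\,dt\le C\delta^2$ and
\begin{equation}\label{Mass}
\Big|\int_{N_t}\phi(p)J-m\int\phi\,dp\Big|\le C\|\phi\|_{C^1}\,\mathcal E(t)\quad\text{for }\phi\in C^1_c(Q).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Height}, $(\frac d{dt}-\Delta)d^2\le C\delta^2-|\nabla d|^2$. Integrating against the square of a cutoff function gives
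\begin{equation}\label{Tilt}
\iint|\nabla d|^2\le C\delta^2.
\end{equation}

Next, let $X=X^k(p)\partial_k$ have compact support, where $\partial_1,\partial_2$ are the coordinate fields of $(p,d)$, and put $Y=JX$. Then $Y\perp\xi$, $D_\xi X=D_X\xi$, $D_\xi J=-\eta J$ and $\Div Y=J\partial_kX^k$. It follows that
\begin{align*}
\Div_NY&=J\partial_kX^k+\eta\,(\nN\cdot\xi)(Y\cdot\nN')-\nN'\cdot D_{\nN'}Y,\\
Y\cdot\HH&=(Y\cdot\nN')(\nN\cdot\WW-v\,\nN\cdot\xi).
\end{align*}
The sum has integral zero and $v-\eta=O(\delta)$, so
\begin{equation}\label{Inner}
\Big|\int_{N_t}J\big(\partial_kX^k-(D_{\nN'}X^k)\,\nN'\cdot\partial_k\big)\Big|\le Cq(t)\sup|X|,
\end{equation}
where
$$
q(t)=\delta^2+\int_{N_t}\big(|\nabla d|^2+(\delta+|\nabla d|)|\WW|\big).
$$
As $1-|\nN\cdot\xi|\le|\nabla d|^2$, this gives $|\int\theta\,\partial_kX^k\,dp|\le Cq\|X\|_{C^1}$. Lemma \ref{ConstancyLem} now yields
\begin{equation}\label{MassQ}
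\Big|\int_{N_t}\phi J-m'\int\phi\,dp\Big|\le C\|\phi\|_{C^1}\,q(t)
\end{equation}
for some integer $m'$. If $q(t)$ is below a fixed small constant, then $m'=m$, because $N^j\to mS$. Otherwise \eqref{MassQ} with $m'=m$ follows from the area bound. This proves \eqref{Mass}. The argument applies to any concentric square of comparable size, with $q$ computed over that square.

It remains to estimate $\WW$. Let $f=\phi(p,t)J$ with $\phi$ compactly supported, so that $Df=D'f-\eta f\xi$ with $D'f\perp\xi$. Recall that $\frac d{dt}\int f=\int(\partial_tf+Df\cdot\HH-f|\HH|^2)$. Write $\simeq$ between functions whose integrals over $N_t$ differ by at most $C\|\phi\|_{C^2}q(t)$. Then
\begin{align*}
Df\cdot\HH-f|\HH|^2+f|\WW|^2&=D'f\cdot\HH+fv(\xi\cdot\HH+\eta)+f(v-\eta)\,\xi\cdot\WW\\
&\simeq v\,Df\cdot\nabla d+fv\,\Delta d\\
&\simeq-f\,Dv\cdot\nabla d\ \simeq\ d\,\Div(fDv).
\end{align*}
The second line uses \eqref{Height} and $D'f\cdot\HH=(D'f\cdot\nN')(\nN\cdot\WW)+v\,D'f\cdot\nabla d$. The last two steps are integrations by parts, the final one using $Dv\perp\xi$. Put $g=\partial_tf+d\,\Div(fDv)$. Differentiating $\Div(f\xi)=0$ in time gives $\Div(\partial_tf\,\xi)+\Div(fDv)=0$. Therefore $JD_\xi(g/J)=\Div(g\xi)=O(d)$, and $g=\psi(p,t)J+O(d^2)$, where $\|\psi\|_{C^1}$ and the implied constant are at most $C\|\phi\|_{C^2}$. Integrating in time,
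$$
\iint f|\WW|^2=\iint\psi J+O\Big(\|\phi\|_{C^2}\int q\,dt\Big).
$$
The same computation with $S^j$ in place of $N$ has no error terms, and shows that $\iint\psi\,dp\,dt=0$. By \eqref{MassQ}, $\iint f|\WW|^2\le C\|\phi\|_{C^2}\int q\,dt$.

Let $\mathcal W(s)$ be the integral of $|\WW|^2$ over $Q\times I$ shrunk by the factor $s$. For $1/2\le s<s'\le1$, the last estimate and \eqref{Tilt} give
$$
\mathcal W(s)\le C(s'-s)^{-2}\big(\delta^2+\delta\,\mathcal W(s')^{1/2}\big)\le\tfrac12\mathcal W(s')+C(s'-s)^{-4}\delta^2.
$$
The usual iteration yields $\mathcal W(1/2)\le C\delta^2$.
\end{proof}

Fix $B\ge1$. Call a time $t$ \emph{good} if $\mathcal E(t)\le B\delta^2$ and $\int_{N_t}|A|^2\le B\kappa$. The other times have measure at most $C/B$. At a good time the necks can be cut out at negligible cost.

\begin{lem}\label{CutLem}
Assume (I) or (II). For each good $t$ there is a Lipschitz function $\chi\colon Q\to[0,1]$ such that, over $\spt\chi$, the surface $N_t$ consists of $m$ disjoint graphs on which $|\nN\cdot\xi|\ge1/4$, and
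\begin{equation}\label{Cut}
\int_Q\big(1-\chi+|D\chi|\big)\,dp+\delta^{-1}\int_{N_t}|D\chi||\nabla d|=o(1)
\end{equation}
uniformly in $t$ as $j\to\infty$.
\end{lem}
\begin{proof}
We begin with an observation. Suppose that the points where $|\nN\cdot\xi|<1/4$ project into finitely many disks whose radii add up to $o(1)$. Merging disks that meet, we make them disjoint without increasing this sum. Outside them $\theta$ is constant. The area of $N_t$ over a disk of radius $s$ is at most $Cs(s+\delta)$, so the constant is $m$.

Assume (I). Apply Lemma \ref{CoverLem}, in balls of a fixed size, to a function $F$ of $\nN\cdot\eE$ that equals $1$ for $|\nN\cdot\eE|\le1/2$ and $0$ for $|\nN\cdot\eE|\ge3/4$. On $E$ we have $|\nabla d|\ge c$, so we may take $e=C\delta^2$. The radii then add up to $o(\delta)$. Ordinary cutoff functions around the merged disks give $\int|D\chi|\,dp=o(\delta)$, and \eqref{Cut} follows.

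Assume (II). Then $\kappa$ and $V$ are at most $\delta^{-o(1)}$. Take $\rho=\delta^{9/10}$ in \eqref{EpsReg}. At a point where its hypothesis holds, interpolation between $|d|\le\delta$ and $|\nabla^2d|\le C/\rho$ gives $|\nabla d|\le C\delta^{1/20}$. The remaining points are covered by $C\kappa$ balls of radius $2\rho$. So there are points $p_1,\dots,p_l$, with $l\le C\kappa$, such that $\theta=m$ and $|\nabla d|=o(1)$ outside the disks of radius $\delta^{4/5}$ about them.

We first show that near these points the tilt is controlled by the velocity. Let $\mathbf t$ be the unit vector in the direction of $\ZZ'=\ZZ-(\ZZ\cdot\xi)\xi$, so that $\mathbf t\to\eE_3$. Since $\HH=-\ZZ^\perp$,
$$
\nN\cdot\WW=-|\ZZ'|\,\nN\cdot\mathbf t+(v-\ZZ\cdot\xi)\,\nN\cdot\xi.
$$
Here $v-\ZZ\cdot\xi$ is the derivative of $d$ along an orbit. On a time interval of length $c/V$, the restriction of $d$ to the orbit is bounded by $\delta$, and its tenth derivative is bounded by $CV^{10}$. By interpolation $|v-\ZZ\cdot\xi|\le CV\delta^{9/10}$, and so
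\begin{equation}\label{VerticalTilt}
|\nN\cdot\mathbf t|\le CV^{-1}|\WW|+C\delta^{9/10}.
\end{equation}
Let $s(p^1)=\min_k|p^1-p^1_k|$. Choose a smooth $g(p^1)$ with $0\le g'\le1$ and $|g|\le4l\delta^{1/2}$, such that $g'=1$ for $2\delta^{4/5}\le s\le\delta^{1/2}$, and $g'=0$ for $s\le\delta^{4/5}$ and for $s\ge2\delta^{1/2}$. We use $X=g\zeta\,\partial_1$ in \eqref{Inner}, where $\zeta\ge0$ is a fixed cutoff function on $Q$. Since $g'=0$ where $\theta\ne m$,
$$
\int\theta\,\partial_1(g\zeta)\,dp=\int(\theta-m)\,g\,\partial_1\zeta\,dp=O(l^2\delta^{1/2+8/5}).
$$
The coordinates converge to Euclidean ones. So where $g'\neq0$ we have
$$
1-|\nN\cdot\xi|=(\tfrac12+o(1))|\nabla d|^2,\qquad(D_{\nN'}p^1)\,\nN'\cdot\partial_1=(1+o(1))|\nabla d|^2-(\nN\cdot\mathbf t)^2.
$$
All other terms in \eqref{Inner} are $O(\delta^2\sup|g|)$. Using \eqref{VerticalTilt}, and that the area over $\{g'\ne0\}$ is at most $Cl\delta^{1/2}$, we obtain
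\begin{equation}\label{StripTilt}
\int_{N_t}g'\zeta|\nabla d|^2\le C\int_{N_t}g'\zeta(\nN\cdot\mathbf t)^2+C\delta^{2+1/20}\le CV^{-2}\delta^2.
\end{equation}

Now let $\chi$ be the logarithmic cutoff which vanishes within distance $\delta^{3/5}$ of the $p_k$ and equals $1$ beyond distance $\delta^{1/2}$. The first integral in \eqref{Cut} tends to zero. Moreover,
$$
\int|D\chi|^2\,dp\le\frac{Cl}{|\log\delta|},\qquad\int_{\{s\le2\delta^{4/5}\}}|D\chi|^2\,dp\le Cl^2\delta^{1/5},
$$
and $g'=1$ on the rest of $\spt D\chi$. Shrink $Q$ so that $\zeta=1$ on it. By \eqref{StripTilt} and the Cauchy--Schwarz inequality,
\[
\delta^{-1}\int_{N_t}|D\chi||\nabla d|\le C\Big(\frac{\kappa}{V^2|\log\delta|}\Big)^{1/2}+Cl\delta^{1/10}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LinearThm}]
Where $\theta=m$, let $u^j_1<\dots<u^j_m$ be the values of $d/\delta$ over $(p,t)$, and let $f^j_i$ be the corresponding values of $\WW\cdot\xi/\delta$. Elsewhere set them equal to zero. By Lemma \ref{EnergyLem} we may assume that $f^j_i\to f_i$ weakly in $L^2(Q\times I)$. By Lemma \ref{CutLem}, with $B$ arbitrarily large, the set $\{\theta\ne m\}$ has measure $o(1)$. Since $N^j\to mS$, the part of $N^j$ over this set has space-time measure $o(1)$.

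For a test function $\phi(\xX,t)$ and $\Phi\in C^1(\Real)$,
\begin{equation}\label{Kinematic}
\frac d{dt}\int_{N_t}\phi\,\Phi\Big(\frac d\delta\Big)=\int_{N_t}(\partial_t\phi+D\phi\cdot\HH-\phi|\HH|^2)\,\Phi\Big(\frac d\delta\Big)+\phi\,\Phi'\Big(\frac d\delta\Big)\frac{\WW\cdot\xi}\delta.
\end{equation}
The right side is $O(1+\delta^{-1}\mathcal E^{1/2}+\mathcal E)$. So, along a subsequence, $\int_{N_t}\phi\,\Phi(d/\delta)$ converges for all $t$, $\phi$ and $\Phi$. If $t$ is good for infinitely many $j$, then for those $j$ the functions $\chi u^j_i(\cdot,t)$ are bounded in $W^{1,1}$, hence precompact in $L^1$. Their limits are ordered, and so they are determined by the limits of these integrals. By dominated convergence, followed by $B\to\infty$, each sequence $u^j_i$ is Cauchy in $L^1(Q\times I)$. Call its limit $u_i$. This gives item (1).

At a good time, multiply the second equation of \eqref{Height} by $\chi\phi/\delta$, with $\phi=\phi(p,t)$, and integrate over the $i$-th graph. By \eqref{Cut}, two integrations by parts give
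$$
\delta^{-1}\int\chi\phi\,\Delta d=-\int_{S^j_t}\chi\nabla\phi\cdot\nabla u^j_i+o(1)=\int_{S^j_t}u^j_i\,\Delta\phi+o(1).
$$
Integrate over the good times, and let $j\to\infty$ and then $B\to\infty$. We obtain
\begin{equation}\label{Elliptic}
f_i=\Delta_Su_i+|A_S|^2u_i.
\end{equation}
In particular $u_i(\cdot,t)\in W^{2,2}_{loc}$ for almost every $t$, and so $f_i=f_k$ almost everywhere on $\{u_i=u_k\}$.

Since $\WW\to0$ in $L^2$, the limit of \eqref{Kinematic} is
$$
\partial_t\sum_i\Phi(u_i)=\sum_i\Phi'(u_i)f_i.
$$
For nondecreasing $m$-tuples, $\sum|a_i-b_i|$ is the supremum of $\sum(\Phi(a_i)-\Phi(b_i))$ over $|\Phi'|\le1$. Hence each $u_i$ is absolutely continuous along almost every normal trajectory of $S$. At almost every point, then, $\sum\Phi'(u_i)(\partial_tu_i-f_i)=0$ for all $\Phi$. Thus $\partial_tu_i-f_i$ sums to zero over each group of coinciding $u_i$. Within a group these terms agree almost everywhere, so each vanishes. By \eqref{Elliptic}, each $u_i$ is a Jacobi field, and is therefore smooth.

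For item (2), let $\omega=d/\delta-u_m(p,t)$ on $N$. It is bounded, and $|\nabla d|\le\delta(|\nabla\omega|+C)$. From \eqref{Height} and the equation for $u_m$,
$$
\big(\tfrac d{dt}-\Delta\big)\omega\le C|\omega|+C\delta|\nabla\omega|^2+o(1),\qquad\text{so}\qquad\big(\tfrac d{dt}-\Delta\big)\omega_+^3\le C\omega_+^3+o(1).
$$
By item (1), $\omega_+\to0$ in measure. The local mean value inequality for subsolutions on a mean curvature flow \cite[Proposition 4.25]{E} bounds the interior supremum by the space-time $L^2$ norm. Hence $\omega_+\to0$ uniformly. The lower bound is proved in the same way.
\end{proof}

\section{Thickness of the sheets}\label{ThickSec}
In this section $\eE_3$ is tame, and the integer $m$ of Proposition \ref{SmoothProp} is positive. For the flows $M^\tau$, \eqref{TimeAverage} allows $\kappa=C\tau^{a-1}$, so condition (I) always holds at scale one.

If $u$ is a Jacobi field independent of $z$, we write $u=\sqrt{-t}\,\hat u$ and $s=-\log(-t)$. On the plane, let $\sigma$ be the horizontal coordinate divided by $\sqrt{-t}$. The equations on the plane and on the cylinder become, respectively,
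\begin{equation}\label{Similarity}
\hat u_s=\hat u_{\sigma\sigma}-\tfrac12\sigma\hat u_\sigma+\tfrac12\hat u,\qquad\hat u_s=\tfrac12\hat u_{\vartheta\vartheta}+\hat u.
\end{equation}

\subsection{A rate of convergence}
\begin{prop}\label{RateProp}
The surfaces $M-\tau\eE_3$ have a unique limit $mS^0$ as $\tau\to\infty$. For each $K$, the signed distance $h$ to $S^0$ satisfies $h=O(z^{-1/2})$ on $M\cap\{|x'|\le K\}$ as $z\to+\infty$. If $S^0$ is the cylinder, then $h=O(z^{-3/2})$.
\end{prop}
\begin{proof}
We use the following fact. If $\beta\ge0$ is bounded on $[\tau_0,\infty)$ and tends to zero, while $\tau^\gamma\beta(\tau)$ is unbounded, then there are $\tau_j\to\infty$ with
\begin{equation}\label{Record}
\beta(\tau)\le4\beta(\tau_j)\max\{1,(\tau_j/\tau)^\gamma\}\quad\text{for all }\tau\ge\tau_0.
\end{equation}
To see this, let $\bar\beta(\tau)=\sup_{[\tau,\infty)}\beta$. Choose $\tau_j'\to\infty$ at which $\tau^\gamma\bar\beta$ is at least half of all its earlier values, and then $\tau_j\ge\tau_j'$ with $\beta(\tau_j)\ge\bar\beta(\tau_j')/2$. Below, $\delta_j=\beta(\tau_j)$.

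In the cylindrical case, let $\gamma=3/2$, and let $\beta(\tau)$ be the supremum of $|h|$ on $M\cap\{|x'|\le K,\ z=\tau\}$. If $\tau^\gamma\beta$ is unbounded, apply Theorem \ref{LinearThm} to $M^{\tau_j}$ near each point of the shrinking cylinder, with $S^j=S$. The lower and upper limits of $d/\delta_j$ are Jacobi fields $u_1,u_m$, defined for all $t<0$. They are not both zero. They are independent of $z$, because $d/\sqrt{-t}$ is constant on orbits, and orbits converge to vertical lines in the time slices. By \eqref{Record}, $|\hat u_i|\le4\max\{1,e^{-3s/4}\}$ for all $s\in\Real$. But the $k$-th Fourier mode of a solution of \eqref{Similarity} is a multiple of $e^{(1-k^2/2)s}$. So every mode vanishes, a contradiction.

In the planar case, let $\gamma=1/2$. Let $\beta(\tau)$ be the least number such that all $M^\tau_t\cap B_1$, $-1\le t<0$, lie within $\beta(\tau)$ of a single plane $P_\tau$ through $\oO$. Proposition \ref{SmoothProp}, and comparison with small spheres for $t$ near $0$, show that $\beta\to0$. Since $M^\tau_{-1}$ is Hausdorff close to a plane, $P_\tau$ and $P_{\tau'}$ differ by at most $C(\beta(\tau)+\beta(\tau'))$ for $\tau\le\tau'\le2\tau$. It is therefore enough to show that $\tau^{1/2}\beta$ is bounded.

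If it is not, take $S^j=P_{\tau_j}$. Summing \eqref{Record} over dyadic scales gives, for each $K\ge1$ and large $j$,
\begin{equation}\label{Growth}
|d|\le C\delta_jK^{3/2}\quad\text{on }M^{\tau_j}_t\cap B_K,\quad-K^2\le t<0.
\end{equation}
The limits $u_1\le u_m$ of $d/\delta_j$ are ancient solutions of the heat equation with subquadratic growth. Hence $u_i=\ell+c_i$ for a common linear function $\ell$. For $K<1$, \eqref{Record} says that the flow in $B_K\times[-K^2,0)$ lies within $4K\delta_j$ of a plane through $\oO$. In the limit this gives $|c_i|\le4K$, so $c_i=0$. Now $d/\delta_j-\ell$ and $\epsilon(|\xX|^2+4t+9)$ both solve the heat equation on $M^{\tau_j}$. By \eqref{Growth} and item (2) of Theorem \ref{LinearThm}, the second dominates the absolute value of the first on the parabolic boundary of $B_K\times[-2,0)$, once $K=K(\epsilon)$ and $j$ are large. The maximum principle gives $|d-\delta_j\ell|\le10\epsilon\delta_j$ in $B_1\times[-1,0)$. For small $\epsilon$, this contradicts the definition of $\beta(\tau_j)$.
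\end{proof}

\subsection{The thickness function}
The sheets may be much closer to each other than to $S^0$, so we measure their separation directly. Let $h(\xX,t)$ be the signed distance to $\sqrt{-t}\,S^0$, let $\|(\xX,t)\|=|\xX|+|t|^{1/2}$, and put
$$
\mathcal M=\big\{(\sqrt{-t}\,\xX,t)\colon t<0,\ \xX\in M,\ |x'|\le6,\ z\ge z_0\big\},
$$
with $z_0$ so large that $|h|\le\sqrt{-t}/100$ on $\mathcal M$. The \emph{thickness} at $X\in\mathcal M$ is
\begin{equation}\label{Thickness}
w(X)=\sup_{Y\in\mathcal M}\Big(|h(X)-h(Y)|-\tfrac12\|X-Y\|\Big).
\end{equation}
It is nonnegative and continuous. Writing $w(\xX)=w(\xX,-1)$, we have $w(\sqrt{-t}\,\xX,t)=\sqrt{-t}\,w(\xX)$. Call $Y$ a \emph{competitor} for $X$ if it gives a nonnegative value in \eqref{Thickness}. A competitor for $(\xX,-1)$ lies within distance $1/20$ of it by the choice of $z_0$, and then within $Cz^{-1/2}$ by Proposition \ref{RateProp}. Thus
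\begin{equation}\label{ThickUpper}
w(\xX)\le Cz^{-1/2}.
\end{equation}

Let $N^j$ be the flows with centers $\xX_j\in M$ and scales $r_j$, where $|x'_j|\le5$ and the speeds tend to infinity. Regard $w_j=w/r_j$ and $h_j=(h-h(\xX_j,-1))/r_j$ as functions of the rescaled variables. They are again related by \eqref{Thickness}. We only consider points that come from $\{|x'|<6\}$.

\begin{lem}\label{CenterLem}
Suppose that, near a point of $S$, we have $N^j\to mS$, that $h_j$ converges smoothly to the signed distance to $S$, and that $w_j\le\delta_j$ with $0<\delta_j\to0$. Then, in a smaller neighborhood, there are smooth mean curvature flows $S^j$ converging smoothly to $S$ such that $|d|\le C\delta_j$ on $N^j$.
\end{lem}
\begin{proof}
Let $\eE$ be the normal of $S$ at the point, and let $\Pi$ be the projection of space-time along $\eE$. In a small neighborhood, $h_j-\xX\cdot\eE$ is $\frac1{10}$-Lipschitz for $\|\cdot\|$. So any two points $X,Y$ of $N^j$ there satisfy
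$$
|(X-Y)\cdot\eE|\le\tfrac52\delta_j+\tfrac32\|\Pi X-\Pi Y\|.
$$
Hence $N^j$ lies within $\frac52\delta_j$ of the graph of the function $\inf_Y(Y\cdot\eE+\frac32\|\cdot-\Pi Y\|)$. Let $\varphi_j$ be a smooth function within $\delta_j$ of this one. The $\varphi_j$ converge uniformly to the function whose graph is $S$.

Let $S^j$ be the graphical mean curvature flow over a small disk $\{|p|<\rho\}$ and a short time interval, with initial and lateral values $\varphi_j$. It exists by the standard theory \cite[Chapter XII]{L}, since $\varphi_j\pm C_j(\rho^2-|p|^2)$ are barriers. By the avoidance principle, $N^j$ stays between $S^j\pm4\delta_j\eE$. Likewise $S^j\to S$ uniformly. The interior estimates for graphs \cite{EH} make this convergence smooth.
\end{proof}

\begin{prop}\label{ThickLimitProp}
Suppose that either $r_j=1$, or $r_j\to0$ and $w\le r_j^{10}$ in a neighborhood of $(\xX_j,-1)$ of fixed size. Then a subsequence of $N^j$ converges to $mS$, where $S$ is a translate of the flow $\sqrt{-t}\,S^0$ in the first case and a static vertical plane in the second.

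Suppose further that $\delta_j\to0$, that $w_j/\delta_j$ is bounded near each point of an open subset $\mathcal U$ of the flow $S$, and that (I) or (II) holds near each such point. Then, along a subsequence, there is a Jacobi field $u\ge0$ on $\mathcal U$ with the following property. If $X_j\in N^j$ converges to $X\in\mathcal U$, then $\limsup w_j(X_j)/\delta_j\le u(X)$, and for some such sequence $w_j(X_j)/\delta_j\to u(X)$.
\end{prop}
\begin{proof}
We first check that $N^j\to mS$, that $h_j$ tends to the signed distance to $S$, and that competitors lie at distance $o(1)$ in the rescaled variables. This is already known when $r_j=1$. If $r_j\to0$, apply Lemma \ref{CenterLem} at scale one. Near $(\xX_j,-1)$ the flow lies within $Cr_j^{10}$ of a smooth flow whose distance function $d$ satisfies $h-d\to0$ smoothly. So competitors lie within $Cr_j^{10}$. After dilation by $r_j^{-1}$, the smooth flow converges to a static vertical plane, and $h_j$ converges to the signed distance to it. Now use \eqref{Mass} with test functions at scale $r_j$, and integrate in time. In rescaled units the error is $O(r_j^{-5}r_j^{20})$. So the limit has multiplicity $m$ at almost every time, and hence, being a Brakke flow, at every time.

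Near a point of $\mathcal U$ we can now apply Lemma \ref{CenterLem} and Theorem \ref{LinearThm} at scale $r_j$. Let $u_1\le\dots\le u_m$ be the limits of $d/\delta_j$. If $\|X-Y\|=o(1)$, then
\begin{align*}
|h_j(X)-h_j(Y)|&=|d(X)-d(Y)|+o(1)\|X-Y\|,\\
|d(X)-d(Y)|&\le(1+o(1))\|X-Y\|.
\end{align*}
So the value of $Y$ in \eqref{Thickness} is at most $(\frac12+o(1))|d(X)-d(Y)|$, with equality when $X$ and $Y$ lie over the same $(p,t)$. By Theorem \ref{LinearThm}, $u=\frac12(u_m-u_1)$ has the stated property. That property determines $u$ and passes to subsequences, so a diagonal argument defines $u$ on all of $\mathcal U$.
\end{proof}

\subsection{A lower bound}
\begin{prop}\label{LowerProp}
If $m\ge2$, there are points $\xX\in M$, with $|x'|\le4$ and $z$ arbitrarily large, at which $w(\xX)\ge\exp(-z^{2/3})$.
\end{prop}
\begin{proof}
Suppose not, and put $\rho=\rho(z)=\exp(-z^{2/3}/10)$. Consider a point of $M$ with $|x'|\le3$ and $z$ large. By Lemma \ref{CenterLem}, in a neighborhood of fixed size $M$ lies within $C\rho^5$ of a surface that is smoothly $o(1)$-close to $S^0$. Let $d$ be the signed distance to this surface. If the hypothesis of \eqref{EpsReg} holds in the ball of radius $\rho$ about the point, then $|\nabla^4d|\le C\rho^{-3}$ nearby. Interpolation gives $|\nabla d|+|\nabla^2d|\le C\rho$, so at that point $M$ is a graph over $S^0$ with $C^2$ norm $o(1)$. The remaining points are covered by balls $B_{5\rho(z_k)}(\xX_k)$, and by \eqref{Tame} only $O(R^a)$ of these have $z_k\le R$.

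Use coordinates $(\sigma,z)$ on $S^0$, where $\sigma$ is horizontal arclength, measured from the axis in the planar case. Let $\mathcal P$ be the set of projections of the $\xX_k$. For $z_1$ large, let $\mathcal O$ be the unbounded component of
$$
\{|\sigma|<2,\ z>z_1,\ \dist(\cdot,\mathcal P)>10\rho(z)\}.
$$
Each cluster of removed disks has diameter $O(z^a\rho)$. So $\mathcal O$ contains all points of the half-strip at distance at least $\rho^{1/2}$ from $\mathcal P$. The number of sheets over $\mathcal O$ is constant, and it equals $m$ because the area over the clusters is negligible.

Let $f$ be minus the logarithm of the difference between the top and bottom graphs. That difference is at most $2w$, so $f\ge z^{2/3}-1$. For a graph, \eqref{Shrinker} takes the form $\frac z2u_z=a^{kl}\partial_k\partial_lu+b$, where $a^{kl}$ and $b$ are smooth functions of $(\sigma,u,Du)$ and $a^{kl}$ is close to the identity. By the $C^2$ bounds, $e^{-f}$ solves a linear equation whose leading coefficients are Lipschitz, and whose other coefficients are bounded apart from the drift $\frac z2\partial_z$. Thus
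\begin{equation}\label{LogEqn}
\tfrac z2f_z+\tfrac12|Df|^2\le\partial_k(a^{kl}\partial_lf)+C\quad\text{on }\mathcal O.
\end{equation}
The Harnack inequality holds with a uniform constant on disks of radius $c\min\{z^{-1},\dist(\cdot,\mathcal P)\}$. The set $\mathcal O\cap\{z\le R\}$ is covered by $O(R^3+R^{a+2/3})$ such disks, and chaining them gives the crude bound $f\le Cz^3$.

Let $\chi$ be the minimum of the logarithmic cutoffs that vanish within $2\rho(z_k)^{1/2}$ of the $k$-th point of $\mathcal P$ and equal $1$ beyond $\rho(z_k)^{1/4}$. The $k$-th of them has Dirichlet integral $O(z_k^{-2/3})$. Hence
$$
\int_{\{z\le2R\}}z^{-1}|D\chi|^2\le C(\log R+R^{a-5/3}),\qquad\int f|D\chi|<\infty.
$$
Let $\phi(\sigma)$ be a bump function on $(-2,2)$. Let $\psi(z)$ rise from $0$ to $1$ on $[z_1,z_1+1]$, equal $1$ up to $R$, and fall linearly to $0$ on $[R,2R]$. Multiply \eqref{LogEqn} by $\Psi^2$, where $\Psi=z^{-1/2}\phi\psi\chi$, and integrate by parts. This gives
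$$
-\frac12\int f\,\partial_z(\phi^2\psi^2\chi^2)\le C\int(\Psi^2+|D\Psi|^2)\le C(\log R+R^{a-5/3}).
$$
The left side is at least $cR^{2/3}-C$. Since $a<7/3$, this is impossible for large $R$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{ProofSec}
\begin{prop}\label{MultOneProp}
If $\eE_3$ is tame, then $m\le1$.
\end{prop}
\begin{proof}
Suppose that $m\ge2$. Fix $\epsilon\in(0,1/200)$ with $a+2\epsilon<7/3$. By \eqref{Tame}, the measure $\lambda$ with density $z^{-a-\epsilon}|A|^2$ on $M\cap\{|x'|\le6,\ z\ge1\}$ is finite. Let $R_j\to\infty$ be heights of points given by Proposition \ref{LowerProp}. On $M\cap\{z>0\}$ put
$$
\varrho_j(\xX)=\max\{|x'|,\log(R_j/z)\},\qquad L_j(\rho)=-\log\max_{\{\varrho_j\le\rho\}}w\quad(4\le\rho\le5).
$$
The function $L_j$ is nonincreasing and $L_j(4)\le R_j^{2/3}$. Also $L_j(5)\to\infty$, by \eqref{ThickUpper}.

\emph{Choice of a center and a scale.} Divide $[4,5]$ into a fixed number, larger than $1/\epsilon$, of equal intervals. After passing to a subsequence, one of them, $[\rho_-,\rho_+]$, satisfies
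\begin{equation}\label{Comparable}
\ell_j:=L_j(\rho_-)\le R_j^\epsilon L_j(\rho_+)
\end{equation}
for all $j$. Apply the weak type estimate for the maximal function to $-dL_j$ on this interval, and to the image of $\lambda$ under $\varrho_j$. We find $\rho_j$ in the middle third of the interval such that, for $0<r<(\rho_+-\rho_-)/3$,
\begin{equation}\label{Typical}
L_j(\rho_j-r)-L_j(\rho_j)\le C\ell_jr,\qquad\lambda\{|\varrho_j-\rho_j|\le r\}\le Cr.
\end{equation}
We may assume that $\rho_j\to\rho_\infty$. On $\{\varrho_j\le\rho_j\}$ define
$$
\mathfrak d_j=\min\big\{\rho_j-|x'|,\ (\rho_j-\log(R_j/z))^{1/2}\big\}.
$$
Let $\xX_j=(x_j',z_j)$ maximize $\mathfrak d_j^4w$, and put $r_j=\mathfrak d_j(\xX_j)$. Then $z_j\ge e^{-5}R_j$ and
\begin{equation}\label{Selected}
w\le(r_j/\mathfrak d_j)^4\,w(\xX_j).
\end{equation}
Comparison with the maximum point of $w$ on $\{\varrho_j\le\rho_j-1/\ell_j\}$ gives
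$$
r_j^4\,e^{-L_j(\rho_j)}\ge\ell_j^{-4}\,e^{-L_j(\rho_j-1/\ell_j)}.
$$
By \eqref{Typical}, therefore, $r_j\ge c/\ell_j\ge cz_j^{-2/3}$. After passing to a subsequence there are two cases.

\emph{Case 1: $r_j\ge c>0$.} Apply Proposition \ref{ThickLimitProp} at scale one, with $\delta_j=w(\xX_j)$, and use the coordinates of $M^{z_j}$. By \eqref{Selected} we get a Jacobi field $u\ge0$ on the part of $\sqrt{-t}\,S^0$ where $|x'|<\rho_\infty\sqrt{-t}$ and $-1-c^2<t<0$. It is independent of $z$, since $w/\sqrt{-t}$ is constant on orbits. It is at least $1$ at some point with $t=-1$, so it is positive for $t>-1$. By \eqref{Selected} again, $\hat u$ is bounded where $s\ge0$ and $|x'|\le3\sqrt{-t}$. However, $e^{s/4}(9-\sigma^2)$ is a subsolution of the first equation of \eqref{Similarity} on $|\sigma|\le3$, and $e^s$ solves the second. The maximum principle shows that $\hat u$ is unbounded, a contradiction.

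\emph{Case 2: $r_j\to0$.} Let $N^j$ have center $\xX_j$ and scale $r_j$, and put $\delta_j=w(\xX_j)/r_j$. The speed satisfies $V_j\ge cz_j/\ell_j\to\infty$. Orbits that meet a fixed bounded set of space-time come from points with $z\le2z_j$ and $|\varrho_j-\rho_j|\le Cr_j$. By \eqref{TimeAverage} and \eqref{Typical}, we may take
$$
\kappa_j=CV_j^{-1}z_j^{a+\epsilon}r_j=Cz_j^{a-1+\epsilon}.
$$
We verify the hypotheses of Proposition \ref{ThickLimitProp}, passing to a subsequence once more. If $\ell_j\le z_j^{1/100}$, then (I) holds. In this event \eqref{ThickUpper} gives $\delta_j\to0$, and $w\le r_j^{10}$ near $(\xX_j,-1)$. If $\ell_j>z_j^{1/100}$, then \eqref{Comparable} gives $w\le\exp(-cz_j^{1/200})$ on $\{\varrho_j\le\rho_+\}$. So again $w\le r_j^{10}$ in a neighborhood of $(\xX_j,-1)$ of fixed size. Moreover $|\log\delta_j|\ge cz_j^{-\epsilon}\ell_j\gg\log z_j$, and
$$
\frac{\kappa_j}{V_j^2|\log\delta_j|}\le Cz_j^{a-3+2\epsilon}\ell_j\le Cz_j^{a-7/3+2\epsilon}\to0.
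$$
Thus (II) holds.

The limit plane $S$ contains a unit vector $\vV$ such that, at points converging to $(p,t)$ with $p\cdot\vV>-1$ and $t>-2$,
$$
\liminf\mathfrak d_j/r_j\ge\min\big\{1+p\cdot\vV,\ (1+t/2)^{1/2}\big\}.
$$
Indeed, if $|x_j'|\to\rho_\infty$, which is possible only when $S^0$ is a plane, take $\vV=-\lim x_j'/|x_j'|$. Otherwise any $\vV$ will do. By \eqref{Selected} and Proposition \ref{ThickLimitProp}, there is a solution $u\ge0$ of the heat equation on $\{p\cdot\vV>-1,\ t>-2\}$ with
$$
u(0,0)\ge1,\qquad u(\mu\vV,\mu^2)\le C\mu^{-4}\quad\text{for }\mu\ge1.
$$
For $t>0$, $u$ dominates the solution on the half-plane $\{p\cdot\vV>-1/2\}$ with zero boundary values and a small bump at the origin as initial data. The Dirichlet heat kernel of the half-plane then gives $u(\mu\vV,\mu^2)\ge c\mu^{-3}$. This is a contradiction for large $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LocalThm}]
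Let $\yY=\eE_3$. If $m=0$, upper semicontinuity of the Gaussian density shows that $\sqrt{-t}\,M$ misses a neighborhood of $\yY$ for $t$ near $0$. This is item (1).

If $m=1$ and $S^0$ is a plane, the Gaussian density at $(\yY,0)$ is one. By White's local regularity theorem \cite{WhReg}, $\sqrt{-t}\,M$ is a single graph near $\yY$, with estimates uniform up to $t=0$. It converges smoothly as $t\to0$, and the limit is invariant under dilations. This is item (2).

Let $m=1$ and let $S^0$ be the cylinder. By \cite{WhReg}, the flows $M^\tau$ converge smoothly for $t<0$. So, for each $K\ge2$, the surface $M\cap\{|x'|\le K\}$ is the graph of a function $u(\vartheta,z)$ for large $z$. Suppose there were points of $M$ with $z_j>0$, $|x_j'|\to\infty$ and $|x_j'|/z_j\to0$. With $\tau_j=z_j/|x_j'|$ and $t_j=-|x_j'|^{-2}$, the surface $M^{\tau_j}_{t_j}$ would contain the point $(x_j'/|x_j'|,0)$. Since $t_j\to0$, comparison with a small sphere rules this out. Hence, far out in a thin cone about $\yY$, $M$ consists of the graph alone.

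Proposition \ref{RateProp} and the Schauder estimates for the flows $M^\tau$ show that $u$ and all its derivatives in $\vartheta$ and $s=2\log z$ are $O(z^{-3/2})$. In particular $u_{zz}=O(z^{-7/2})$. Equation \eqref{Shrinker} reads $\frac z2u_z=u_{zz}+\frac12u_{\vartheta\vartheta}+u$ up to terms quadratic in $u$ and its derivatives. Thus
$$
u_s=\tfrac12u_{\vartheta\vartheta}+u+O(e^{-3s/2}),
$$
and the same bound holds for the $\vartheta$-derivatives of the error. The operator on the right has eigenvalues $1-k^2/2$. Integrate the modes $k=0,1$ backward from $s=\infty$, and the others forward. The mode $k=2$ equals $e^{-s}(c_1\cos2\vartheta+c_2\sin2\vartheta)+O(e^{-3s/2})$, and the rest is $O(e^{-3s/2})$. This is \eqref{Expansion}, so item (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemma \ref{TameLem}, Theorem \ref{LocalThm} applies in every direction. Let $\mathcal L$ be the compact set of limits of $\xX/|\xX|$ as $\xX\to\infty$ in $M$. Each point of $\mathcal L$ either is isolated and of type (3), or has a neighborhood in which $\mathcal L$ is a smooth arc. So $\mathcal L$ is a finite disjoint union of points and smooth closed curves. Outside a large ball, $M$ lies in the cones over small disjoint neighborhoods of these. In each such cone it is a single graph, over a half-cylinder or over a regular cone, with the stated asymptotics.
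\end{proof}

\begin{proof}[Proof of Corollary \ref{DimCor}]
The bound on $\iint|\HH|^2$ for $\sqrt{-t}\,\Sigma$ in $B_2\times(-4R^{-2},-R^{-2})$ gives $\int_{\Sigma\cap B_R}|\HH|^2\le CR^2$. Applying \eqref{GB} on dyadic annuli, we get $\int_{M\cap B_R}|A|^2=O(R^\alpha)$. Fix $a\in(1,7/3)$ and $K\in\mathbb N$, and let $R=2^k$. Let $\mathcal B_k$ be the set of $\yY$ for which the part of $M$ in $T_K(\yY,2R)\setminus T_K(\yY,R)$ has $\int|A|^2>R^a$. Such tubes are disjoint for directions $C/R$ apart, so $\mathcal B_k$ is covered by $CR^{\alpha-a}$ disks of radius $C/R$. Hence $\limsup_k\mathcal B_k$ has dimension at most $\alpha-a$. A direction that is not tame lies in this set for some $K$. Now let $a\to7/3$, and note that the conclusion of Theorem \ref{LocalThm} is an open condition on $\yY$.
\end{proof}

\appendix
\section{}
We prove the form of Allard's strong constancy lemma \cite{Al} that was used in Lemma \ref{EnergyLem}.

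\begin{lem}\label{ConstancyLem}
Let $Q$ be an open square, and let $\theta\in L^1(Q)$ be integer valued. Suppose that $|\int\theta\Div X|\le q\|X\|_{C^1}$ for all $X\in C^1_c(Q;\Real^2)$. Then there is an integer $m'$ such that
$$
\Big|\int\phi\,(\theta-m')\Big|\le C(Q)\,q\,\|\phi\|_{C^1}\quad\text{for all }\phi\in C^1_c(Q).
$$
\end{lem}
\begin{proof}
Fix a bump function $\psi=\psi_1(p^1)\psi_2(p^2)$ on $Q$ with $\int\psi_i=1$, and let $\bar\theta=\int\psi\theta$. Given $\phi$, put $\bar\phi=\int\phi\,dp^1$ and
$$
X^1=\int_{-\infty}^{p^1}(\phi-\psi_1\bar\phi),\qquad X^2=\psi_1\int_{-\infty}^{p^2}\Big(\bar\phi-\psi_2\int_Q\phi\Big).
$$
Then $X\in C^1_c(Q;\Real^2)$ and $\Div X=\phi-\psi\int\phi$. This proves the estimate with $\bar\theta$ in place of $m'$. It remains to show that $\dist(\bar\theta,\mathbb Z)\le Cq$.

Let $g=\zeta(\theta-\bar\theta)$, where $\zeta$ is a cutoff function equal to $1$ on a smaller square. The hypothesis and the estimate just proved give $|\int g\Div X|\le Cq\|X\|_{C^1(Q)}$ for every vector field $X$. Subtracting a constant from $X$, we may replace the right side by $Cq\sup|DX|$. By the Hahn--Banach theorem, $Dg=\Div\mu$ for a matrix-valued measure $\mu$ on $\Real^2$ of mass at most $Cq$. Hence $g=\Delta^{-1}\Div\Div\mu$. The Calder\'on--Zygmund weak type estimate, applied after mollification, gives $|\{|g|>s\}|\le Cq/s$ for all $s>0$. Since $|g|\ge\dist(\bar\theta,\mathbb Z)$ on the smaller square, the lemma follows.
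\end{proof}

\end{document}
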